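\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=150mm,textheight=240mm,centering]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\dimc}{\operatorname{dim}_{c}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}

\title{Dimension of absolute neighborhood retracts}
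\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54F45, 54C55, 53C23, 55N10, 20K20}
\keywords{ANR, covering dimension, local homology, free abelian groups}

\begin{document}
\begin{abstract}
We show that the covering dimension of a metrizable ANR is attained on a compact subset whenever its top local homology groups embed into products of copies of $\Z$. This frees Lytchak's solution of Kleiner's conjecture from all metric assumptions, and it follows from a necessary and sufficient criterion. Some hypothesis is needed: for every $n\ge2$ we construct a complete, uniformly Lipschitz contractible absolute retract of dimension $n+1$ whose compact subsets have dimension at most $n$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{compact dimension} $\dimc X$ of a metrizable space $X$ is the supremum of the covering dimensions of its compact subsets. It can be much smaller than $\dim X$; even the separable subsets need not see the dimension \cite{Pol}. If $X$ has curvature bounded above, then $\dimc X$ is Kleiner's geometric dimension \cite[Theorem~A]{Kleiner}. Following Gromov \cite[p.~133]{Gromov}, Kleiner conjectured that $\dim X=\dimc X$ for such spaces, and he verified this in the separable case. The conjecture was recently proved by Lytchak \cite[Theorem~A]{Lytchak}.

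Spaces with curvature bounded above are absolute neighborhood retracts (ANRs), and every ANR satisfies $\dimc X\le\dim X\le\dimc X+1$; compare \cite[Proposition~3.3]{Lytchak}. Lytchak excludes the larger value by a quantitative induction over spaces of directions. Our main result shows that a pointwise topological condition is enough. Recall that an abelian group is \emph{torsionless} if its homomorphisms to $\Z$ separate its elements, that is, if it embeds into a product of copies of $\Z$.

\begin{maintheorem}\label{thm:main}
Let $X$ be a metrizable ANR with $\dimc X=n<\infty$. Suppose that $H_n(X,X\setminus\{x\})$ is torsionless for all $x$ outside a set which contains no $n$-dimensional compactum. Then
\[
 \dim X=\dimc X.
\]
\end{maintheorem}

The hypothesis holds if $X$ has curvature bounded above, if every point has a neighborhood homeomorphic to an open cone, or if $n\le1$; see Subsection~\ref{subsec:links}. Theorem~\ref{thm:main} is deduced from the following exact criterion.

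\begin{maintheorem}\label{thm:criterion}
Let $X$ be a metrizable ANR with $\dimc X\le n$, where $n\ge1$. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\dim X\le n$.
\item If $E$ is a closed neighborhood of a point $x$, and $\alpha\in H_n(X,X\setminus E)$ has nonzero image in $H_n(X,X\setminus\{x\})$, then some homomorphism $H_n(X,X\setminus E)\to\Z$ is nonzero on $\alpha$.
\item For all closed sets $F,F'$ with $F\subset\inte F'$, the map $H_n(X,X\setminus F')\to H_n(X,X\setminus F)$ factors through a free abelian group.
\end{enumerate}
\end{maintheorem}

For a metric application, say that $X$ is \emph{uniformly Lipschitz contractible} if there is a constant $\gamma$ such that every nonempty bounded set $E\subset X$ admits a homotopy $H\colon E\times[0,1]\to X$ from the inclusion to a constant map with
\[
 d\bigl(H(x,t),H(x',t')\bigr)\le\gamma\, d(x,x')+\gamma\diam E\cdot|t-t'|.
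\]
Call a point $x$ \emph{conical} if there are a neighborhood $V$ of $x$, a constant $C$, and a homotopy $c_t\colon V\to X$, $0<t\le1$, such that $c_1$ is the inclusion, $c_t$ is $Ct$-Lipschitz, and $d(x,c_t(y))\ge t\,d(x,y)/C$. Both $V$ and $C$ may depend on $x$ in an arbitrary way.

\begin{maintheorem}\label{thm:conical}
Let $X$ be a complete, uniformly Lipschitz contractible ANR with $\dimc X=n<\infty$. If every $n$-dimensional compact subset contains a conical point of $X$, then $\dim X=n$.
\end{maintheorem}

One would like to drop the local hypotheses from Theorems~\ref{thm:main} and~\ref{thm:conical} altogether. This is impossible as soon as $n\ge2$.

\begin{maintheorem}\label{thm:example}
For every $n\ge2$ there is a complete, uniformly Lipschitz contractible absolute retract $X$ with $\dimc X=n$ and $\dim X=n+1$.
\end{maintheorem}

Lytchak's route is to prove that $H_n(X,U)$ is free for all open sets $U$. He raises the question whether this could follow from freeness of the local groups \cite[Remark~3.5]{Lytchak}. It does not, so Theorem~\ref{thm:main} cannot be obtained by that route.

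\begin{maintheorem}\label{thm:nonfree}
There is a two-dimensional absolute retract $X$ such that all groups $H_2(X,X\setminus\{x\})$ are free, while $H_2(X,U)$ is not free for some open set $U$.
\end{maintheorem}

We take from \cite{Lytchak} the passage from freeness to dimension through universal coefficients, and the use of supports of top-dimensional classes, for which see also \cite{Huang,LytchakStadler}. The idea of applying Stepr\=ans's theorem \cite{Steprans} to homology is also Lytchak's; here it enters only in Theorem~\ref{thm:conical}. The telescopes in our examples are modeled on Sklyarenko's compactum \cite[Example~2.7]{MelikhovShchepin}, and the accompanying $2$-adic arguments are classical in abelian group theory.

Section~\ref{sec:prelim} contains background on nerves and supports. Section~\ref{sec:reduction} reduces Theorems~\ref{thm:main} and~\ref{thm:criterion} to the implication $(2)\Rightarrow(3)$. This implication is proved in Section~\ref{sec:filtration}. There we filter $H_n(X,X\setminus F)$ with countable successive quotients, and detect each new class by infinitely many integer functionals that vanish on all earlier chains. The values of these functionals generate a subgroup of a product of copies of $\Z$, and the filtration shows that this particular subgroup is free. Section~\ref{sec:applications} gives the applications, and Section~\ref{sec:examples} the examples.

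\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and quoted results}
All ANRs are metrizable. Homology is singular, with integer coefficients, and $|z|$ denotes the carrier of a chain $z$. For dimension theory we refer to \cite{Engelking}. We use the following results.

\begin{enumerate}[label=(\roman*)]
\item\label{q:cd} Let $X$ be an ANR and $n\ge1$. If every map from a closed subset of $X$ to $K(\Z,n)$ extends over $X$, then $\dim X\le n$. This follows from \cite[Theorem~0.2]{CDMV}; see \cite[Theorem~3.1]{Lytchak}.
\item\label{q:product} $\dim(X\times[0,1])=\dim X+1$ for nonempty metrizable $X$ \cite{Morita}.
\item\label{q:anr} Suppose that a metrizable space has a base, closed under finite intersections, whose members have the homotopy type of CW complexes. Then it is an ANR. Indeed, all its open subsets have CW homotopy type by \cite{tomDieck} (see also \cite[Section~4.G]{Hatcher}), and this characterizes ANRs \cite{Cauty}.
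\item\label{q:specker} Countable torsionless groups are free \cite{Specker}. Hence an abelian group is free if it has a well-ordered increasing filtration, starting at $0$ and continuous at limit ordinals, whose successive quotients are countable and torsionless.
\item\label{q:lip} In a locally Lipschitz contractible space, the natural maps from Lipschitz singular chains to singular chains and to compactly supported integral currents induce isomorphisms in homology \cite[Theorem~1.3]{Mitsuishi}. This applies to open subsets of uniformly Lipschitz contractible spaces and, by the five lemma, to pairs of them.
\end{enumerate}

\subsection{Nerves}
Let $\mathcal U$ be a locally finite open cover of a metric space $O$, and let $N$ be its nerve, with the weak topology. For a closed simplex $s$ of $N$, let $O_s$ be the intersection of the members of $\mathcal U$ that are vertices of $s$. The family $(O_s)$ is locally finite. A partition of unity whose closed supports lie in the members of $\mathcal U$ defines a map $p\colon O\to N$. We need the following form of the usual domination of an ANR by nerves.

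\begin{lemma}\label{lem:nerve}
Let $X$ be an ANR with a fixed metric, and let $\varepsilon>0$. There is an open cover $\mathcal W$ of $X$ with the following property. If $O\subset X$ is open and the cover $\mathcal U$ of $O$ refines $\mathcal W$, then there is a map $r\colon N\to X$ such that, for all closed $F\subset F'$ with $d(F,X\setminus F')\ge\varepsilon$, the composition
\[
 H_q(O,O\setminus F')\xrightarrow{\ p_*\ }H_q(N,N')\xrightarrow{\ r_*\ }H_q(X,X\setminus F)
\]
is defined and is induced by inclusion. Here $N'$ consists of the simplices $s$ with $O_s\not\subset F'$.
\end{lemma}

\begin{proof}
Embed $X$ as a closed subset of a normed space, with a neighborhood retraction $R$. Choose $\mathcal W$ so that the star of each point lies in a convex subset of the domain of $R$ whose image has diameter less than $\varepsilon$. Send each vertex $U\in\mathcal U$ to a point of $U$, extend affinely, and compose with $R$ to obtain $r$. Then $\diam(O_s\cup r(s))<\varepsilon$ for all $s$, so $r(N')$ misses $F$. The retracted linear homotopy from the inclusion to $r\circ p$ has tracks of diameter less than $\varepsilon$, so it keeps $O\setminus F'$ away from $F$.
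\end{proof}

If $F,F'$ are closed and $F\subset\inte F'$, we can always arrange $d(F,X\setminus F')\ge1$. It suffices to add $|\varphi(x)-\varphi(y)|$ to the metric, for a Urysohn function $\varphi$.

\begin{lemma}\label{lem:subset}
Let $X$ be an ANR, let $F,F'$ be closed with $F\subset\inte F'$, and let $Y\subset X$ satisfy $\dim Y\le m$. Then $Y$ has an open neighborhood $O$ such that
\[
 H_q(O,O\setminus F')\longrightarrow H_q(X,X\setminus F)
\]
vanishes for $q>m$ and factors through a free group for $q=m$.
\end{lemma}

\begin{proof}
Arrange $d(F,X\setminus F')\ge1$ and take $\mathcal W$ for $\varepsilon=1$. Choose a relatively open cover of $Y$ of multiplicity at most $m+1$ that refines $\mathcal W$. Its members extend to open subsets of $X$, still refining $\mathcal W$, without increasing the multiplicity. Let $O$ be their union and pass to a locally finite shrinking. The nerve has dimension at most $m$. Thus $H_q(N,N')=0$ for $q>m$, and $H_m(N,N')$ is a subgroup of a free chain group.
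\end{proof}

In particular,
\begin{equation}\label{eq:vanishing}
 H_q(V,W)=0\qquad\text{for all open }W\subset V\subset X\text{ and all }q>\dimc X.
\end{equation}
To see this for the class of a relative cycle $z$, apply the lemma in the ANR $V$, with $Y=|z|$, $F=V\setminus W$, and $F'$ disjoint from $|\partial z|$.

\subsection{Supports}
From here until the end of Section~\ref{sec:filtration}, $X$ is an ANR with $\dimc X\le n$ and $n\ge1$. For closed $F\subset X$, write
\[
 \cH(F)=H_n(X,X\setminus F).
\]
For $F\subset F'$, we call $\cH(F')\to\cH(F)$ the \emph{restriction}. The \emph{support} $\spt\alpha$ of $\alpha\in\cH(F)$ consists of the points $x\in F$ at which the restriction $\alpha_x\in\cH(\{x\})$ is nonzero. If $\alpha_x=0$, then $\alpha$ restricts to zero on a closed neighborhood of $x$ in $F$. The support lies in the carrier of each representative, so it is compact. The next lemma is known; see \cite[Lemma~11]{LytchakStadler} and \cite[Lemma~3.4]{Lytchak}.

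\begin{lemma}\label{lem:support}
A class $\alpha\in\cH(F)$ has a representative in every open neighborhood $O$ of $\spt\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:vanishing} and the Mayer--Vietoris sequence, $\cH(F_1\cup F_2)\to\cH(F_1)\oplus\cH(F_2)$ is injective for closed $F_1,F_2$. Since carriers are compact, $F\setminus O$ is a finite union of closed sets on which $\alpha$ restricts to zero. So $\alpha$ vanishes in $\cH(F\setminus O)$. By exactness and excision it comes from $H_n(O,O\setminus F)$.
\end{proof}

\section{Reduction to a factorization}\label{sec:reduction}

\begin{proposition}\label{prop:easy}
In Theorem~\ref{thm:criterion}, conditions \textup{(1)} and \textup{(3)} are equivalent and imply \textup{(2)}.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:subset} with $Y=X$ gives $(1)\Rightarrow(3)$. Taking $F=\{x\}$ and $F'=E$ gives $(3)\Rightarrow(2)$.

For $(3)\Rightarrow(1)$ we adapt \cite[Section~3]{Lytchak}. Use an ANR model of $K(\Z,n)$. A map $f\colon A\to K(\Z,n)$ on a closed set extends to an open set $U\supset A$. Choose an open set $U'\supset A$ with closure in $U$. By \eqref{eq:vanishing} and the universal coefficient theorem, the map $H^{n+1}(X,U)\to H^{n+1}(X,U')$ is obtained by applying $\operatorname{Ext}(\,\cdot\,,\Z)$ to $H_n(X,U')\to H_n(X,U)$. By (3) it is zero. Hence the class of $f|_{U'}$ in $H^n(U')$ comes from $H^n(X)$. As $X$ and $U'$ have CW homotopy type, $f|_{U'}$ extends over $X$ up to homotopy. By Borsuk's homotopy extension theorem, $f|_A$ extends over $X$. Now apply~\ref{q:cd}.
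\end{proof}

\begin{proposition}\label{prop:reduction}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:criterion}.
\end{proposition}

\begin{proof}
An ANR of compact dimension zero contains no arcs and is therefore discrete. So let $n\ge1$, and let $E,x,\alpha$ be as in (2). If $\dim\spt\alpha<n$, then Lemma~\ref{lem:support} and Lemma~\ref{lem:subset}, with $Y=\spt\alpha$, $F=\{x\}$ and $F'=E$, would give $\alpha_x=0$. Thus $\spt\alpha$ is an $n$-dimensional compactum, and it contains a point $y$ for which $\cH(\{y\})$ is torsionless. Compose $\cH(E)\to\cH(\{y\})$ with a homomorphism to $\Z$ that is nonzero on $\alpha_y$. This verifies (2).
\end{proof}

\section{Filtration}\label{sec:filtration}

\subsection{Saturated sets of simplices}
Fix a metric on $X$ and a nonempty closed set $F$. Put
\[
 F_k=\{x\in X:d(x,F)\le2^{-k}\}.
\]
For each $k\ge2$, apply Lemma~\ref{lem:nerve} with $O=X$ and $\varepsilon=2^{-k}$. This gives a nerve $N_k$ and maps $p_k\colon X\to N_k$ and $r_k\colon N_k\to X$. Order the vertices of $N_k$, so that simplicial chains become singular chains. Let $S$ be the disjoint union of the sets of simplices of all $N_k$. We write $r(s)=r_k(s)$ for a simplex $s$ of $N_k$.

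\begin{definition}
A set $J\subset S$ is \emph{saturated} if $s\in J$, $t\in S$ and $O_t\cap r(s)\ne\varnothing$ imply $t\in J$.
\end{definition}

Arbitrary unions of saturated sets are saturated. For each $k$, the compact set $r(s)$ meets $O_t$ for only finitely many simplices $t$ of $N_k$. Hence every simplex lies in a countable saturated set. Families with these two properties are familiar from the work of Kaplansky and Hill on decompositions of modules. By well-ordering $S$ we obtain a continuous increasing chain of saturated sets $(J_\xi)_{\xi\le\theta}$ such that $J_0=\varnothing$, $J_\theta=S$, and all differences $J_{\xi+1}\setminus J_\xi$ are countable.

Let $C_\xi$ be the group of chains generated by the singular simplices $r_k|_s$, where $s\in J_\xi$ is an $n$-simplex of some $N_k$. Saturation gives
\begin{equation}\label{eq:miss}
 O_t\cap|z|=\varnothing\qquad(z\in C_\xi,\ t\notin J_\xi).
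\end{equation}
Let $\cH_\xi\subset\cH(F)$ consist of the classes of those $z\in C_\xi$ for which $|\partial z|\cap F=\varnothing$. These subgroups form a continuous increasing chain with $\cH_0=0$. The quotient $\cH_{\xi+1}/\cH_\xi$ is a subquotient of $C_{\xi+1}/C_\xi$, so it is countable.

\begin{lemma}\label{lem:new}
Let $z$ be an $n$-chain with $|\partial z|\cap F_k=\varnothing$ whose class in $\cH(F)$ does not belong to $\cH_\xi$. Then there are a simplex $s\notin J_\xi$ of $N_k$ and a point $x\in O_s\cap F_k$ with $[z]_x\ne0$. If $z\in C_{\xi+1}$, then $s\in J_{\xi+1}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the class of $z$ in $\cH(F_k)$. The simplices $s$ of $N_k$ for which $O_s$ meets $\spt\alpha$ form a subcomplex $L$. Suppose that all of them belong to $J_\xi$.

The closed supports of the partition of unity defining $p_k$ form a locally finite family. Thus all points sufficiently close to a given point $x$ are mapped into a simplex $s$ with $x\in O_s$. Consequently $p_k$ maps a neighborhood of $\spt\alpha$ into $L$. By Lemma~\ref{lem:support}, $\alpha$ has a representative in this neighborhood. Its image is a relative cycle of $(L,L\cap N_k')$, where $N_k'$ is defined as in Lemma~\ref{lem:nerve} with $F'=F_k$. It is homologous in this pair to a simplicial relative cycle $c$. By Lemma~\ref{lem:nerve}, the chain $(r_k)_\#c\in C_\xi$ represents the class of $z$ in $\cH(F)$, a contradiction.

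The last assertion follows from \eqref{eq:miss}, since $x\in O_s\cap|z|$.
\end{proof}

Every relative cycle of $(X,X\setminus F)$ has boundary disjoint from $F_k$ for all large $k$. Taking $\xi=\theta$, we conclude that $\cH_\theta=\cH(F)$.

\subsection{A free group of sequences}

\begin{proposition}\label{prop:core}
In Theorem~\ref{thm:criterion}, condition \textup{(2)} implies \textup{(3)}.
\end{proposition}

\begin{proof}
We may assume that $F\ne\varnothing$ and $d(F,X\setminus F')\ge1$. Then $F_1\subset F'$.

\emph{Step 1: choice of functionals.} Fix $\xi<\theta$. Choose chains $z_1,z_2,\ldots\in C_{\xi+1}$ representing the nonzero elements of $\cH_{\xi+1}/\cH_\xi$. Choose pairwise disjoint infinite sets $I_1,I_2,\ldots$ of integers $k\ge2$ such that $|\partial z_i|\cap F_{k-1}=\varnothing$ for $k\in I_i$. For each $k\in I_i$, apply Lemma~\ref{lem:new} to $z_i$. We get a simplex $s\in J_{\xi+1}\setminus J_\xi$ of $N_k$ and a point $x\in O_s\cap F_k$. Pick a closed neighborhood
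\[
 E_s\subset O_s\cap F_{k-1}
\]
of $x$. By (2) there is a homomorphism $b_s\colon\cH(E_s)\to\Z$ with $b_s([z_i])\ne0$. Different values of $k$ give different simplices. Let $D_\xi\subset J_{\xi+1}\setminus J_\xi$ be the set of simplices so chosen, and let $D=\bigcup_\xi D_\xi$.

A compact set $K\subset X\setminus F$ meets only finitely many of the sets $E_s$, $s\in D$. Indeed, $K$ meets $F_{k-1}$ for only finitely many $k$, and for each $k$ the sets $O_s$ belonging to $N_k$ form a locally finite family.

\emph{Step 2: the factorization.} Let $\Z^{(D)}\subset\Z^D$ denote the subgroup of finitely supported functions. If $z$ is a relative cycle of $(X,X\setminus F)$, then $b_s([z])$ is defined for all but finitely many $s$, by Step~1. If $z-z'=\partial w+c$ with $|c|\cap F=\varnothing$, then $b_s([z])=b_s([z'])$ whenever $E_s$ misses $|c|\cup|\partial z|\cup|\partial z'|$. We thus obtain a homomorphism
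\[
 \beta\colon\cH(F)\longrightarrow\Z^D/\Z^{(D)}.
\]
We claim that
\begin{equation}\label{eq:detect}
 \alpha\in\cH_\xi\quad\Longleftrightarrow\quad
 \beta(\alpha)\text{ has a representative vanishing on }D\setminus J_\xi.
\end{equation}
The forward implication follows from \eqref{eq:miss}. If $\alpha\notin\cH_\xi$, then $\alpha\in\cH_{\eta+1}\setminus\cH_\eta$ for some $\eta\ge\xi$. Thus $\alpha=[z_i+z']$, where $z_i$ was chosen at stage $\eta$ and $z'\in C_\eta$. By Step~1 and \eqref{eq:miss}, every representative of $\beta(\alpha)$ is nonzero at infinitely many elements of $D_\eta\subset D\setminus J_\xi$. This proves the claim.

The case $\xi=0$ shows that $\beta$ is injective. Let $G\subset\Z^D$ be the preimage of $\beta(\cH(F))$. We get an exact sequence
\[
 0\longrightarrow\Z^{(D)}\longrightarrow G\xrightarrow{\ \pi\ }\cH(F)\longrightarrow0.
\]
All the sets $E_s$ lie in $F'$. So the functionals $b_s$ define a homomorphism $\cH(F')\to G$, and its composition with $\pi$ is the restriction.

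\emph{Step 3: $G$ is free.} Let $G_\xi$ consist of the elements of $G$ that vanish on $D\setminus J_\xi$. Then $G_0=0$, $G_\theta=G$, and $\pi(G_\xi)=\cH_\xi$ by \eqref{eq:detect}. If $\lambda$ is a limit ordinal and $g\in G_\lambda$, then $\pi(g)\in\cH_\xi$ for some $\xi<\lambda$. Hence $g$ differs from an element of $G_\xi$ by a function supported on a finite subset of $J_\lambda$. The filtration is therefore continuous.

Restriction of functions embeds $G_{\xi+1}/G_\xi$ into $\Z^{D_\xi}$, so this quotient is torsionless. It is countable because the sequence
\[
 \Z^{(D_\xi)}\longrightarrow G_{\xi+1}/G_\xi\longrightarrow\cH_{\xi+1}/\cH_\xi
\]
is exact. By~\ref{q:specker}, $G$ is free.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:criterion} and~\ref{thm:main}]
Combine Propositions~\ref{prop:easy}, \ref{prop:core} and~\ref{prop:reduction}.
\end{proof}

\subsection{Absolute homology}
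For $F=X$, the filtration yields freeness with no further assumption.

\begin{proposition}\label{prop:absolute}
If $X$ is an ANR with $\dimc X\le n$, then $H_n(X)$ is free.
\end{proposition}

\begin{proof}
Take $F=X$. By~\ref{q:specker}, it suffices to show that $\cH_{\xi+1}/\cH_\xi$ is torsionless. Let $\alpha\in\cH_{\xi+1}\setminus\cH_\xi$. Lemma~\ref{lem:new} gives $s\notin J_\xi$ and $x\in O_s$ with $\alpha_x\ne0$. Let $E\subset O_s$ be a closed neighborhood of $x$. The union $Y$ of the compact sets $r(t)$, $t\in J_{\xi+1}\setminus J_\xi$, has dimension at most $n$ by the countable sum theorem. By Lemma~\ref{lem:subset}, it has a neighborhood $O$ such that $H_n(O,O\setminus E)\to\cH(\{x\})$ factors through a free group.

By excision and \eqref{eq:vanishing}, $H_n(O,O\setminus E)$ is a subgroup of $\cH(E)$. By \eqref{eq:miss}, the restriction $\cH_{\xi+1}\to\cH(E)$ vanishes on $\cH_\xi$ and takes values in this subgroup. We obtain a homomorphism from $\cH_{\xi+1}/\cH_\xi$ to a free group that is nonzero on $\alpha$.
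\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Spaces with links}\label{subsec:links}

\begin{corollary}\label{cor:links}
Let $X$ be an ANR with $\dimc X=n<\infty$. Then $\dim X=n$ in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n\le1$.
\item Every point $x$ has a contractible open neighborhood $V$ such that $V\setminus\{x\}$ is homotopy equivalent to an ANR $L$ with $\dimc L\le n-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $n=0$ the space is discrete. For $n=1$, choose a neighborhood $V$ of $x$ that is contractible in $X$. Then $H_1(V)\to H_1(X,X\setminus\{x\})$ vanishes, so the local group embeds into the free group $H_0(V\setminus\{x\})$. In case (b) with $n\ge2$, the local group is $H_{n-1}(L)$, which is free by Proposition~\ref{prop:absolute}. Apply Theorem~\ref{thm:main}.
\end{proof}

If $X$ has curvature bounded above, then (b) holds with $L$ the space of directions, by \cite[Theorems~3.2 and~3.5]{Kramer} and \cite[Theorem~A]{Kleiner}. This recovers Lytchak's theorem. If $V$ is an open cone over $L$ with vertex $x$, then $V\setminus\{x\}\cong L\times\R$. So $L$ is an ANR, and $\dimc L\le n-1$ by~\ref{q:product}.

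\subsection{Conical points}
We use the groups $\mathbf I_k(X)$ of integral currents of Ambrosio and Kirchheim \cite{AK}. The mass of a current $Z$ is $\mathbf M(Z)$, and its mass measure is $\|Z\|$.

\begin{proof}[Proof of Theorem~\ref{thm:conical}]
We may assume $n\ge2$. By Theorem~\ref{thm:main}, it suffices to show that $H_n(X,X\setminus\{x\})$ is free at every conical point $x$.

First, $\mathbf I_{n+1}(X)=0$. Otherwise there is a bi-Lipschitz map $f\colon K\to X$ on a compact set $K\subset\R^{n+1}$ of positive measure \cite[Theorem~4.5]{AK}. Since $X$ is Lipschitz $n$-connected, $f$ has a Lipschitz extension to $\R^{n+1}$ \cite[Theorem~1.5]{LangSchlichenmaier}. Extend $(f|_K)^{-1}$ to a Lipschitz map $\varphi\colon X\to\R^{n+1}$. At almost every $a\in K$, the derivative of $\varphi\circ f$ is the identity. For a small closed ball $B$ around such a point, a degree argument shows that $a$ is a stable value of $\varphi|_{f(B)}$. Hence $\dim f(B)\ge n+1$, a contradiction.

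The contractions of $X$ give cone inequalities in all degrees, by the construction in \cite[Section~2]{Wenger}. By \cite[Theorem~1.2]{Wenger}, every integral $k$-cycle of mass $M$, where $k\ge1$, has a filling of mass at most $D_kM^{(k+1)/k}$. In particular all integral $n$-cycles vanish. So every $Z\in\mathbf I_n(X)$ is the only filling of its boundary, and
\[
 \mathbf M(Z)\le D_{n-1}\,\mathbf M(\partial Z)^{n/(n-1)}.
\]
Let $x\in\spt Z\setminus\spt\partial Z$ and $m(r)=\|Z\|(\bar B_r(x))$. Applying this inequality to restrictions of $Z$ to balls and slicing, we get $0<m\le D_{n-1}(m')^{n/(n-1)}$ for almost all small $r$. Integration gives the standard bound
\begin{equation}\label{eq:density}
 m(r)\ge c\,r^n\qquad\text{for small }r,
\end{equation}
where $c>0$ depends only on $X$.

We now use~\ref{q:lip}. Represent $\alpha\in H_n(X,X\setminus\{x\})$ by a Lipschitz chain $z$, regard $z$ as a current, and set
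\[
 \nu(\alpha)=\limsup_{r\to0}\,r^{-n}\|z\|(\bar B_r(x)).
\]
Since $\mathbf I_{n+1}(X)=0$, two Lipschitz chains with the same class in $H_n(X,W)$, for $W$ open, differ as currents by a current compactly supported in $W$. Thus $\nu$ is well defined. It is subadditive, and $\nu(k\alpha)=|k|\nu(\alpha)$. If $\alpha\ne0$, then $x$ lies in the support of the current $z$ by~\ref{q:lip}, so $\nu(\alpha)\ge c$ by \eqref{eq:density}.

To see that $\nu$ is finite, let $V,C,c_t$ be as in the definition of a conical point. Choose $z$ in $V$, with boundary at distance at least $a>0$ from $x$. For $r=ta/(2C)$, the chains $z$ and $(c_t)_\#z$ have the same class in $H_n(X,X\setminus\bar B_r(x))$. Therefore
\[
 \|z\|(\bar B_r(x))\le(Ct)^n\,\mathbf M(z)=(2C^2/a)^n\,\mathbf M(z)\,r^n.
\]
So $\nu$ is a homogeneous norm which is bounded away from zero on nonzero elements. By Stepr\=ans's theorem \cite{Steprans}, an abelian group with such a norm is free.
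\end{proof}

For instance, suppose that $X$ is complete and has a choice of geodesics $\sigma_{xy}\colon[0,1]\to X$ with $d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)d(x,x')+t\,d(y,y')$, as Busemann spaces and injective spaces do. Nonempty finite intersections of open balls are then contractible, so $X$ is an ANR by~\ref{q:anr}. The geodesics provide uniform Lipschitz contractions, and every point is conical with $C=1$. The hypotheses of Theorem~\ref{thm:conical} are also invariant under bi-Lipschitz homeomorphisms.

\section{Examples}\label{sec:examples}

\subsection{Stacks of cylinders}
A \emph{graph} will be a finite connected graph with edges of length one. A point and the circle $\R/\Z$ are allowed. Let $\Lambda$ be a linearly ordered set. For each $\lambda\in\Lambda$, fix a graph $G_\lambda$ and a number $h_\lambda>0$. Let $K_\lambda$ be the cone obtained from $G_\lambda\times[0,h_\lambda]$ by collapsing $G_\lambda\times\{0\}$ to a point $0$, with the metric
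\[
 d\bigl((g,u),(g',u')\bigr)=\min\{h_\lambda d(g,g')+|u-u'|,\ u+u'\}.
\]
We call $|(g,u)|=u$ the \emph{height}. Let $\mathcal E$ be the space of all $x\in\prod_\lambda K_\lambda$ with
\[
 \ell(x):=\sum_\lambda|x_\lambda|<\infty,\qquad\text{metrized by}\qquad d(x,y)=\sum_\lambda d(x_\lambda,y_\lambda).
\]
It is complete, and $\ell$ is the distance to the origin $o$. We write $x_{<\lambda}$ and $x_{\le\lambda}$ for the points obtained from $x$ by keeping the indicated coordinates and replacing the others by $0$.

\begin{definition}
Suppose that for each $\lambda$ we are given an $h_\lambda$-Lipschitz map $f_\lambda\colon G_\lambda\to\mathcal E$ whose values have nonzero coordinates only below $\lambda$. Put
\[
 T=\{x\in\mathcal E: x_{<\lambda}=f_\lambda(g)\text{ whenever }x_\lambda=(g,u)\text{ with }u>0\}.
\]
We call $T$ a \emph{stack} if all $f_\lambda$ take values in $T$.
\end{definition}

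The \emph{cylinder} $e_\lambda\colon G_\lambda\times[0,h_\lambda]\to T$ sends $(g,u)$ to the point obtained from $f_\lambda(g)$ by inserting $(g,u)$ as its $\lambda$-coordinate. It satisfies
\begin{equation}\label{eq:cylinder}
 d\bigl(e_\lambda(g,u),e_\lambda(g',u')\bigr)\le2h_\lambda d(g,g')+|u-u'|.
\end{equation}
It maps $G_\lambda\times(0,h_\lambda]$ homeomorphically onto the set $P_\lambda$ of points of $T$ whose last nonzero coordinate has index $\lambda$. A $1$-Lipschitz path is \emph{ascending} if $\ell$ increases along it at unit rate. The paths $e_\lambda(g,\cdot)$ are ascending.

For $t\ge0$, define the \emph{truncation} $x^t$ by lowering the height of each $x_\lambda$ to
\[
 \min\{|x_\lambda|,\ \max\{0,t-\ell(x_{<\lambda})\}\}.
\]
Truncation preserves $T$, since all coordinates below a surviving one are unchanged. The intervals $(\ell(x_{<\lambda}),\ell(x_{\le\lambda}))$ are disjoint and have full measure in $[0,\ell(x)]$, so $\ell(x^t)=\min\{t,\ell(x)\}$. Moreover,
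\begin{equation}\label{eq:truncation}
 d(x^t,y^{t'})\le2d(x,y)+|t-t'|.
\end{equation}
This is clear for $x=y$, so we may assume $t=t'$, $\ell(y)\le\ell(x)$ and $t\le\ell(x)$. Then $x^t=\tau(x)$, where $\tau$ keeps an initial segment of the coordinates, possibly caps the height of the next one at a fixed value, and sets the rest to $0$. This map is $1$-Lipschitz, and $\tau(y)=y^{t''}$ with $t''=\ell(\tau(y))$. As $|t-t''|\le d(x,y)$, the estimate follows.

\begin{proposition}\label{prop:stack}
Every stack is a complete, uniformly Lipschitz contractible absolute retract.
\end{proposition}

\begin{proof}
The set $T$ is closed in $\mathcal E$, and truncation contracts it to $o$.

For $W$ open in $P_\lambda$ with $\ell<t$ on $W$, consider the open set
\[
 N(W,t)=\{x\in T:x_{\le\lambda}\in W,\ \ell(x)<t\}.
\]
It deformation retracts onto $W$ by the homotopy
\begin{equation}\label{eq:push}
 (x,v)\longmapsto x^{(1-v)\ell(x)+v\ell(x_{\le\lambda})},\qquad 0\le v\le1,
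\end{equation}
so it has CW homotopy type. If $W'\subset P_{\lambda'}$ and $\lambda\le\lambda'$, then
\[
 N(W,t)\cap N(W',t')=N\bigl(W'\cap N(W,t),\min\{t,t'\}\bigr).
\]
These sets and the contractible balls $\{\ell<t\}$ thus form a family closed under finite intersections. It is a base. Indeed, given $x\ne o$ and $\varepsilon>0$, choose $\lambda$ with $x_\lambda\ne0$ and $\ell(x)<t:=\ell(x_{\le\lambda})+\varepsilon$, and let $W=P_\lambda\cap B_\varepsilon(x_{\le\lambda})$. Then $x\in N(W,t)\subset B_{3\varepsilon}(x_{\le\lambda})$. By~\ref{q:anr}, $T$ is an ANR, and hence an absolute retract.

Now let $E\subset T$ have diameter $r>0$, and fix $x\in E$. If $\ell(x)\le11r$, the homotopy $z^{(1-v)\ell(z)}$ is a contraction of the required kind, by \eqref{eq:truncation}. Suppose $\ell(x)>11r$. For each $\lambda$ with $s_\lambda:=|x_\lambda|>0$, put
\[
 \rho_\lambda^-=\sup_{z\in E}d(z_{<\lambda},x_{<\lambda}),\qquad
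 \rho_\lambda^+=\sup_{z\in E}d(z_{\le\lambda},x_{\le\lambda}).
\]
Since $f_\lambda$ is $h_\lambda$-Lipschitz, $d(z_\lambda,x_\lambda)\ge\min\{s_\lambda,d(z_{<\lambda},x_{<\lambda})\}$ for all $z\in T$. Thus $\rho^+_\lambda\ge\rho^-_\lambda+\min\{s_\lambda,\rho^-_\lambda\}$, which implies
\[
 \rho_\lambda^+-\rho_\lambda^-\ge\min\{s_\lambda,\rho_\lambda^+/2\}.
\]
The intervals $(\rho_\lambda^-,\rho_\lambda^+)\subset[0,r]$ are disjoint. So the heights $s_\lambda$ of the indices with $\rho_\lambda^+>s_\lambda/5$ add up to at most $10r$. The heights of the indices with $\ell(x)-\ell(x_{\le\lambda})\le11r$ add up to at least $11r$. Choose an index $\lambda$ of the second kind with $\rho^+_\lambda\le s_\lambda/5$.

The homotopy \eqref{eq:push} moves each $z\in E$ to $z_{\le\lambda}$. It is $3$-Lipschitz in $z$ and has speed at most $12r$. Write $x_\lambda=(g,s_\lambda)$. The coordinates $z_\lambda=(g',u')$ of the points of $E$ satisfy
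\[
 h_\lambda d(g,g')+|u'-s_\lambda|\le\min\{r,s_\lambda/5\}.
\]
On this region the metric of $K_\lambda$ is given by the first term of the minimum that defines it. The points $g'$ lie in the ball of radius $1/5$ about $g$, which is a convex subtree of $G_\lambda$. Contract geodesically in $g'$ and linearly in $u'$, and apply $e_\lambda$. By \eqref{eq:cylinder}, this second homotopy is $2$-Lipschitz in $z$ and has speed at most $2r$. The concatenation has universal constants.
\end{proof}

\subsection{Telescopes}\label{subsec:telescopes}
We enlarge a stack $T$ by adding new indices above all the old ones. The old stack then sits isometrically in the new one. The simplest operation is to \emph{attach a cylinder} of height $h$ along an $h$-Lipschitz map from a graph to $T$. We need a second operation.

Put $h_k=30^{-k}$. A \emph{telescope datum} consists of loops $c_k$ in $T$ based at points $p_k$, and paths $a_k$ from $p_k$ to $p_{k+1}$, for $k\ge0$. Both are parametrized on $[0,1]$ and are $(h_k/5)$-Lipschitz. The points $p_k$ converge to some $y\in T$. Let $Y$ be the compact set formed by $y$ and the images of all $c_k$ and $a_k$.

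Add indices $\lambda_0>\lambda_1>\cdots$, with graphs $\R/\Z$ and heights $h_k$. Let $f$ be a loop at $p_{k+1}$ in the enlarged space $\mathcal E$, with nonzero coordinates only below $\lambda_{k+1}$. Define a loop $\hat f$ in three equal time intervals: raise the $\lambda_{k+1}$-coordinate of $p_{k+1}$ from $0$ to $(0,h_{k+1})$, follow $f(t)$ with $\lambda_{k+1}$-coordinate $(t,h_{k+1})$, and descend again. Put
\[
 \Psi_k(f)=c_k\cdot a_k\cdot\hat f\cdot\hat f\cdot a_k^{-1},
\]
using five equal time intervals. If $f$ is $h_{k+1}$-Lipschitz, then $\hat f$ is $6h_{k+1}$-Lipschitz, and $\Psi_k(f)$ is $h_k$-Lipschitz. The maps $\Psi_k$ do not increase uniform distances. Consequently the loops $\Psi_k\circ\cdots\circ\Psi_{m-1}(p_m)$, where $p_m$ denotes the constant loop, change by at most $h_m$ when $m$ increases by one. They converge to $h_k$-Lipschitz loops $f_k$ with
\[
 f_k=\Psi_k(f_{k+1}).
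\]
We \emph{attach the telescope} by taking $f_{\lambda_k}=f_k$.

The result is a stack. Indeed, the old coordinates of $f_k(t)$ form a point of $Y$, so the defining conditions hold at old indices. The point $f_k(t)$ either lies on $c_k\cup a_k$, or is obtained from some $f_{k+1}(t')$ by inserting a coordinate $(t',u)$ at $\lambda_{k+1}$. So the condition at $\lambda_j$, $j>k$, follows by induction on $j-k$. The construction also shows the following.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $x$ lies in the image of $e_{\lambda_k}$, its old coordinates form a point $x'\in Y$ with $d(x,x')=\ell(x)-\ell(x')$. If $x=x'$, then $x$ lies on $c_k\cup a_k$.
\item\label{T2} In the union of the new cylinders, $[f_k]=[c_k]+2[f_{k+1}]$ in first homology.
\end{enumerate}

\begin{lemma}\label{lem:compact}
A stack obtained from a point by a well-ordered sequence of these two operations has compact dimension at most $2$.
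\end{lemma}

\begin{proof}
At limit stages we take the union of the index sets and form the associated stack. Let $T_\xi$ be the stack at stage $\xi$, and argue by induction. The subspace $T_\xi$ is closed in $T_{\xi+1}$, and its complement is a countable union of sets $P_\lambda$. So the countable sum theorem handles successors. At a limit stage $\xi$, the coordinate projections $T_\xi\to T_\eta$, $\eta<\xi$, are $1$-Lipschitz and converge pointwise to the identity. They converge uniformly on any compact set $K$. Hence $K$ has maps with arbitrarily small fibers onto compacta of dimension at most $2$, and $\dim K\le2$.
\end{proof}

\subsection{A gap in dimension}
Starting from a point, perform $\omega_1$ rounds. In each round attach, in some well-order, all cylinders and all telescopes whose data lie in the stack present at the beginning of that round. Call the result $T$. Every datum in $T$ has separable image, so it involves only countably many coordinates and is present at some countable round. Thus $T$ contains a cylinder or a telescope for each of its own data.

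\begin{lemma}\label{lem:lift}
Let $G$ be a graph and let $f\colon G\to T$ be $a$-Lipschitz, with $a>0$. There is a map $e\colon G\times[0,\infty)\to T$ such that $e(\cdot,0)=f$, the paths $e(g,\cdot)$ are ascending, and $e(\cdot,u)$ is $2(a+u)$-Lipschitz.
\end{lemma}

\begin{proof}
Take a cylinder of height $a$ over $f$. Its top is $2a$-Lipschitz, so it carries a cylinder of height $2a$. Continue in this way. The cylinder of height $2^ja$ begins at $u=(2^j-1)a$, and its levels are $2^{j+1}a$-Lipschitz by \eqref{eq:cylinder}.
\end{proof}

We call $e$ a \emph{lift} of $f$.

\begin{proposition}\label{prop:gap}
$\dimc T=2$ and $\dim T=3$.
\end{proposition}

\begin{proof}
Let $\Delta\subset T$ be a cylinder of height $1$ over the constant loop $o$. It is a disc, so $\dimc T=2$ by Lemma~\ref{lem:compact}. By \eqref{eq:vanishing} and Theorem~\ref{thm:criterion} with $n=3$, we have $\dim T\le3$.

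Suppose $\dim T\le2$. Let $A=\{\ell\ge1\}$, so that $A\cap\Delta=\partial\Delta$. The restriction $\check H^2(T)\to\check H^2(A\cup\Delta)$ of \v Cech cohomology is onto, hence $\check H^2(A\cup\Delta)=0$. By the Mayer--Vietoris sequence, $\check H^1(A)\to\check H^1(\partial\Delta)$ is onto. Thus some map from $A$ to the circle induces a homomorphism
\[
 b\colon H_1(A)\longrightarrow\Z\qquad\text{with }b(\partial\Delta)=1.
\]

\emph{Step 1: the singular set of $b$.} A \emph{cup of size $a$} is a map $e\colon\R/\Z\times[0,\infty)\to T$ such that the paths $e(g,\cdot)$ are ascending and $e(\cdot,u)$ is $6(a+u)$-Lipschitz. Its \emph{base point} is $e(0,0)$. It is \emph{essential} if $b(e(\cdot,1))\ne0$. Let $Z$ be the set of points $y$ such that, for every $a>0$, some essential cup of size $a$ has its base point within distance $a$ of $y$. A cup of size $a$ also has every larger size, so $Z$ is closed. If $\ell(y)>1$, then small cups based near $y$ lie in $A$, and their bottom loops contract in $A$. Therefore $\ell\le1$ on $Z$.

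We claim that $b(c)=0$ for every Lipschitz $1$-cycle $c$ in $A\setminus Z$ that bounds in $T\setminus Z$. By~\ref{q:lip}, $c=\partial w$ for a Lipschitz chain $w$ in $T\setminus Z$. Glue the triangles of $w$ along equal singular faces, and subdivide each into $m^2$ congruent triangles. Each component of the resulting $1$-skeleton, with edges of length one, is mapped to $T$ by a $(C/m)$-Lipschitz map, where $C$ is independent of $m$. Lift these maps. The cycle $c$ is homologous in $A$ to its lift at $u=1$. That lift is an integer combination of the loops $e(\cdot,1)$ of the cups over the boundaries of the small triangles. These cups have size $C/m$ and base points in $|w|$. If $b(c)\ne0$, one of them is essential for every $m$. Their base points accumulate at a point of $|w|\cap Z$, a contradiction.

Applied to $c=\partial\Delta$, the claim shows that $Z\ne\varnothing$.

\emph{Step 2: a region above $Z$.} Ekeland's variational principle \cite{Ekeland}, applied to the bounded continuous function $\ell$ on the complete space $Z$, gives $y\in Z$ such that
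\[
 \psi(x):=\ell(x)-\ell(y)-\tfrac12d(x,y)
\]
is nonpositive on $Z$. So the open set $\Omega=\{\psi>0\}$ misses $Z$. We have $\psi\ge-\frac32d(\cdot,y)$, and $\psi$ increases at rate at least $\frac12$ along ascending paths. By Lemma~\ref{lem:lift}, every Lipschitz loop in $\Omega$ is homotopic in $\Omega$ to a Lipschitz loop in $A\cap\Omega$. By Step~1 and~\ref{q:lip}, there is thus a homomorphism
\[
 \bar b\colon H_1(\Omega)\longrightarrow\Z
\]
that agrees with $b$ on Lipschitz cycles in $A\cap\Omega$.

Let $a\le1/13$, and let $e$ be an essential cup of size $a$ based within $a$ of $y$. Its bottom loop lies within $4a$ of $y$, where $\psi\ge-6a$. So $e(\cdot,u)$ lies in $\Omega$ for $u\ge13a$. The loop $e(\cdot,13a)$ is $84a$-Lipschitz, lies within $17a$ of $y$, and has nonzero value under $\bar b$.

Moreover, any two points of $\Omega$ within distance $a$ of $y$ are joined in $\Omega$ by a path on $[0,1]$ with Lipschitz constant $O(a)$. To find it, join them in $T$ by such a path, using Proposition~\ref{prop:stack}, and lift this path. When $u$ is a sufficiently large fixed multiple of $a$, the level $u$ of the lift lies in $\Omega$. Go up one side of the lift, along this level, and down the other side.

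\emph{Step 3: the contradiction.} By Step~2 there is a telescope datum $(c_k,a_k)$ in $\Omega$, with limit point $y$, such that $m_k:=\bar b(c_k)\ne0$ for all $k$. Given $\epsilon\in\{0,1\}^{\mathbb N}$, replace $c_k$ by the constant loop whenever $\epsilon_k=0$, and consider the corresponding telescope in $T$. Its cylinders lie in $\Omega$: in the notation of~\ref{T1}, we have $x'\in\Omega\cup\{y\}$ and $\psi(x)\ge\psi(x')+\frac12d(x,x')$, while $x=x'$ forces $x\in\Omega$. By~\ref{T2},
\[
 \bar b(f_k)=\epsilon_km_k+2\,\bar b(f_{k+1}).
\]
Hence the $2$-adic sum $\sum_k\epsilon_km_k2^k$ equals the ordinary integer $\bar b(f_0)$, for every $\epsilon$. But along a suitable subsequence the $2$-adic valuations of $m_k2^k$ increase strictly. Different sequences $\epsilon$ supported on this subsequence have different sums. This gives uncountably many integers, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
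Take $X=T\times[0,1]^{n-2}$ with the sum metric. Use Propositions~\ref{prop:stack} and~\ref{prop:gap}, together with~\ref{q:product}.
\end{proof}

\subsection{Local and relative freeness}

\begin{proof}[Proof of Theorem~\ref{thm:nonfree}]
Start with the stack $I=[0,1]$, a cylinder over a point. For each binary word $s$ of length $k\ge0$, choose a closed interval $I_s\subset(0,1)$ of length $100^{-k-1}$, so that $I_{s0}$ and $I_{s1}$ are disjoint and lie in the interior of $I_s$. These intervals define a Cantor set $F$, which contains none of their endpoints. Attach a cylinder $Q_s$ of height $2\cdot100^{-k-1}$ along the loop that runs at constant speed through $I_s$ and back, starting from the left endpoint. Let $c_s$ be its top loop, and let $B=I\cup\bigcup_sQ_s$.

For $s'\in\{s0,s1\}$, let $a_{s'}$ be the following constant speed path. It starts at $c_s(0)$, follows $c_s$ to the first point above the left endpoint of $I_{s'}$, descends to that endpoint, and ascends in $Q_{s'}$ to $c_{s'}(0)$. Both $c_s$ and $a_{s'}$ avoid $F$ and are $(5\cdot100^{-k-1})$-Lipschitz. For $y\in F$, let $s_k$ be the word of length $k$ with $y\in I_{s_k}$. Then $(c_{s_k},a_{s_{k+1}})$ is a telescope datum with limit point $y$. Attach all these telescopes, and let $X$ be the resulting stack. It is an absolute retract with $\dimc X=2$. In particular $H_2(X,U)\cong H_1(U)$ for open $U$.

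The set $X\setminus B$ is the disjoint union of open sets $R_y$, one for each telescope. Any collection of them can be pushed into $B$ by truncation, fixing the rest of $X$. By~\ref{T1}, the tracks of points of $R_y$ meet $F$ at most in $y$.

\emph{Points $p\notin F$.} On a compact set, the total height in the telescope of $y$ exceeds a given $\varepsilon>0$ for only finitely many $y$. Pushing down the other telescopes shows that $H_2(X,X\setminus\{p\})$ is the direct limit of the local groups at $p$ of the stacks $X_S=B\cup\bigcup_{y\in S}R_y$, where $S\subset F$ is finite and $p\in X_S$. Triangulate $B\setminus F$ so that all $c_s$ and $a_s$ are edge paths. Each cylinder of a telescope adds two edges and a $2$-cell attached along an edge path, and these accumulate only in $F$. So the spaces $X_S\setminus F$ are locally finite $2$-complexes with compatible triangulations. The direct limit is the first homology of the union of the links of $p$. This union is a graph, so the group is free.

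\emph{Points $y\in F$.} Push down all $R_{y'}$ with $y'\ne y$, and then all $Q_s$ with $y\notin I_s$. This deforms $X\setminus\{y\}$ onto $B_y\cup R_y$, where
\[
 B_y=\Bigl(I\cup\bigcup_kQ_{s_k}\Bigr)\setminus\{y\}.
\]
Each $Q_{s_k}$ contains two vertical segments above $y$, and these segments cut $B_y$ into two contractible parts. So $B_y$ is homotopy equivalent to a graph with two vertices, joined by edges $\alpha_k,\alpha_k'$ for $k\ge0$, and $c_{s_k}=\alpha_k-\alpha'_k$. Thus $H_1(B_y)$ has the basis consisting of the $c_{s_k}$ and the $\alpha_{k+1}-\alpha_0$. The cells of $R_y$ are attached in a locally finite way. They add generators $[f_k^y]$, the attaching loops of the telescope, subject only to the relations
\begin{equation}\label{eq:relations}
 [f^y_k]=[c_{s_k}]+2[f^y_{k+1}].
\end{equation}
Eliminating the $c_{s_k}$, we see that $H_1(X\setminus\{y\})$ is free. All local groups are therefore free, and $\dim X=2$ by Theorem~\ref{thm:main}.

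\emph{The set $U=X\setminus F$.} The quotient of $H_1(X\setminus\{y\})$ by the image of $H_1(B_y)$ is $\Z[1/2]$. The class $[f_0^y]$ is nonzero in it, whereas $[f_0^{y'}]$ vanishes in it for $y'\ne y$. So the classes $[f_0^y]\in H_1(U)$, $y\in F$, are pairwise distinct. Suppose that $H_1(U)$ is free. Then the classes $[c_s]$ lie in a countable subgroup $M$ with free quotient. The relations \eqref{eq:relations} hold in $U$, by~\ref{T1} and~\ref{T2}. So each $[f^y_0]$ is divisible by every power of $2$ modulo $M$, and hence belongs to $M$. This contradicts the countability of $M$.
\end{proof}

\end{document}
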